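# Heritability estimation under arbitrary effects and linkage disequilibrium: minimax rates from Mendelian segregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heritability estimators for genome-wide association studies restrict either the genetic effects or the linkage disequilibrium (LD). For unrelated individuals, some restriction is unavoidable when the number of variants $p$ far exceeds the sample size $n$. We show that nuclear families remove this obstacle, and we determine the minimax rates. The effects and the parental haplotypes are fixed, and the errors may be confounded with the parental genomes in any way. Only meiosis is modelled, and crossover interference is allowed. With $n$ sibling pairs and a fixed number of chromosomes, we give an exactly unbiased estimator that is root-$n$ consistent for every $p$ and has asymptotically valid confidence intervals. Without interference, it corrects classical sibling regression by counting unshared chromosome segments. With $n$ parent–offspring trios and $p$ common, evenly spread variants, the minimax error has order $\min\{1,\ n^{-1/2}+pn^{-5/4}\}$. Consistent estimation from trios is therefore possible if and only if $n/p^{4/5}\to\infty$. A weighted leave-one-out similarity estimator attains this rate.

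## 1. Introduction

### 1.1 Background and motivation

Heritability is the fraction of the variance of a trait that is due to genetic effects. It is usually estimated from the linear model $y=X\beta+\varepsilon$. Two features of real data make this difficult. The effects $\beta$ depend on the LD matrix $\Sigma$, and $\Sigma$ is unknown and close to singular.

Wang and Lin (2026) address both with SMILE, which compares phenotypic similarity with a weighted Gram matrix of the genotypes. Their consistency theorem requires the effects to be decoupled from the spectrum of that matrix. They verify this when $\beta$ is equidistributed over the eigenvectors of $\Sigma$, and when $X$ has rank proportionally below $n$. They leave rigorous inference and admixed populations open.

We take up the question behind that work. Can heritability be estimated, with valid inference and $p\gg n$, when neither the effects nor the LD are modelled? For unrelated individuals the answer is negative, even for Gaussian designs (Verzelen and Gassiat, 2018; Kong and Valiant, 2018). We show that it is positive for families, and we find how many families are needed.

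### 1.2 Problem formulation and definition

The genome has $\ell$ chromosomes with $p_0=p/\ell\ge2$ variants each. Put $r=1/p_0$ and code alleles as $\pm1$. A *strand* $u\in\{1,\dots,2\ell\}$ is a choice of a parent and a chromosome. On strand $u$, the parent in family $i$ has haplotypes $h^+_{iu}$ and $h^-_{iu}$. Set $d_{iu}=(h^+_{iu}-h^-_{iu})/2\in\{0,\pm1\}^{p_0}$. A child receives
$$
(h^+_{iu}+h^-_{iu})/2+d_{iu}\circ s_{iu},
$$
where the *inheritance vector* $s_{iu}\in\{\pm1\}^{p_0}$ records which haplotype was transmitted at each variant.

We condition on the parental haplotypes. The child's genotype is $x_i=\mu_i+z_i$, where $\mu_i$ is the mean of the parents' genotypes and $\mathrm Ez_i=0$. The linear model becomes
$$
y_i=x_i^\top\beta+\varepsilon_i=g_i+e_i,\qquad g_i=z_i^\top\beta=\sum_u a_{iu}^\top s_{iu}. \tag{1.1}
$$
Here $a_{iu}=d_{iu}\circ\beta_{[u]}$, where $\beta_{[u]}$ is the part of $\beta$ on the chromosome of $u$. The term $e_i=\mu_i^\top\beta+\varepsilon_i$ absorbs ancestry, family environment and parental effects. Primes denote a second child in the same family. The data are the phenotypes, the parental haplotypes and the inheritance vectors.

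Let $R=\mathrm E\,ss^\top$ and let $J$ be the all-ones matrix. For $Q\in\{R,J\}$, define
$$
\theta_Q=\frac1n\sum_{i=1}^n\sum_u a_{iu}^\top Qa_{iu}. \tag{1.2}
$$

- $\theta_R=n^{-1}\sum_i\operatorname{Var}(g_i)$ is the segregation variance. For a standardized trait, $2\theta_R$ is the within-family heritability. It is defined in any population.
- $\theta_J$ gives the population genetic variance. Suppose that the parental haplotypes are i.i.d. from an arbitrary law under which different chromosomes are independent. Then $\mathrm E(\mathbf 1^\top a_{iu})^2=\frac12\operatorname{Var}(\beta_{[u]}^\top h^+_{iu})$, so $2\,\mathrm E\theta_J=\beta^\top\Sigma\beta$. This is the target of Wang and Lin.

### 1.3 Related literature and challenges

*Unrelated individuals.* When $\Sigma$ is known, moment estimators have error $n^{-1/2}+\sqrt p/n$ for arbitrary $\beta$ (Dicker, 2014). When $\Sigma$ is unknown, consistency is impossible for $p\ge n^{1+\varsigma}$, for any fixed $\varsigma>0$ (Verzelen and Gassiat, 2018). Without a bound on the condition number, order $p$ observations are needed (Kong and Valiant, 2018). Assortative mating is a practical source of such bias (Border et al., 2022).

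*Families.* Sibling regression (Haseman and Elston, 1972; Visscher et al., 2006) and relatedness disequilibrium regression (Young et al., 2018) use segregation to remove environmental confounding. They are the closest predecessors of this work. Both take phenotypic covariance to be linear in genome-wide sharing. This is exact for uncorrelated, evenly spread effects, but not in general. Veller and Coop (2024) analyse how LD between causal variants enters family-based estimates, and Lei et al. (2026) compare definitions of heritability.

The form $a^\top Ra$ is standard in breeding (Bonk et al., 2016). Bates et al. (2020) condition on parental haplotypes to obtain tests. We know of no earlier minimax theory for heritability in family designs.

*Tools.* Leave-one-out estimation of quadratic forms is developed by Kline et al. (2020). Reducing leverage by reweighting appears in Cohen et al. (2015). We use both ideas. The difficulty here is that a family contributes a high-rank covariance matrix, whose leverage can be close to one in many directions.

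### 1.4 Overview of the framework and contributions

For a fixed number of chromosomes, Theorem 1 gives the last two rows of the following table.

| Design | Minimax error | Consistency |
|---|---|---|
| Unrelated individuals, Gaussian design (earlier work) | order 1 for $p\ge n^{1+\varsigma}$ | needs $n\gtrsim p$ |
| One child per family, common variants | $\min\{1,\ n^{-1/2}+pn^{-5/4}\}$ | iff $n/p^{4/5}\to\infty$ |
| Two children per family, any variants | $n^{-1/2}$ | for every $p$ |

The theorem also gives the sharp dependence on the number of chromosomes and on allele counts. The upper bounds come from explicit unbiased estimators. They hold for discrete genotypes, singular LD and any population structure. For siblings we also prove a central limit theorem that is uniform in $p$.

### 1.5 Organization and notation

Section 2 states the assumptions and the minimax theorem. Sections 3 and 4 construct the estimators. Section 5 concerns implementation, and Section 6 discusses limitations. The proofs are in the Supplementary Material.

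We write $\circ$ for the entrywise product, $\preceq$ for the positive semidefinite order, and $\|v\|_A^2=v^\top Av$. Partial sums are $v_{\le t}=\sum_{j\le t}v_j$. Unless stated otherwise, the constants in $C$, $\lesssim$ and $\asymp$ depend only on the constant $B$ below.

## 2. The family-based framework

### 2.1 Assumptions

Gap $t$ lies between variants $t$ and $t+1$ of a chromosome.

**Assumption 1.** The inheritance vectors are i.i.d. with a known law of the following form. A random set $\mathcal C$ of gaps cuts the chromosome into segments, and each segment receives an independent uniform sign. For some $B\ge1$, every gap $t$ and every set $\mathcal T$ of gaps,
$$
\mathrm P(t\in\mathcal C)\ge r/B,\qquad \mathrm P(\mathcal T\subset\mathcal C)\le (Br)^{|\mathcal T|}.
$$

The set $\mathcal C$ consists of the gaps that contain a chiasma. The rule for signs is the usual absence of chromatid interference (Mather, 1938). The assumption covers Haldane's Poisson model. It also covers stationary renewal models with bounded renewal density, such as the gamma model of positive interference (McPeek and Speed, 1995).

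Adjacent variants must be at comparable map distances. For siblings this is harmless, because the grid can be refined with null variants.

**Assumption 2.** The errors $e$ are jointly independent of the inheritance vectors, and each has fourth moment at most 1. For every family, strand and interval $I$ of variants,
$$
\operatorname{Var}(g_i)\le1,\qquad \Big|\sum_{j\in I}a_{iu,j}\Big|\le1 .
$$

The constant 1 only fixes the unit of measurement. The last bound says that exchanging one contiguous segment has a bounded effect on the trait. The errors may have arbitrary means and arbitrary dependence across people. The three bounds are used only to control variances, not for unbiasedness.

### 2.2 The minimax rates

Let $\mathcal R_2$ be the minimax root mean squared error for $\theta_Q$ with two children per family. The supremum is over all effects, parental haplotypes and error laws that satisfy Assumption 2.

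Define $\mathcal R_1$ in the same way for one child per family, with the added requirement that each variant is heterozygous in at least $c$ of the $2n$ parents. Some such requirement is necessary, since a variant seen in only one trio is confounded with noise.

**Theorem 1.** *Suppose that Assumption 1 holds, $Q\in\{R,J\}$ and $n$ is sufficiently large.*

*(i) If $\ell^3\le n$, then*
$$
\mathcal R_2\asymp \frac1{\sqrt n}+\min\Big\{\frac{\sqrt p}{n},\ \sqrt{\frac\ell n}\Big\}.
$$

*(ii) Fix $\eta\in(0,1]$. If $\max(\ell^3,n^\eta)\le c\le n$, then, with constants depending also on $\eta$,*
$$
\mathcal R_1\asymp\min\Big\{1,\ \frac1{\sqrt n}+\frac{p}{n\,\ell^{1/2}c^{1/4}}\Big\}.
$$

There is no upper limit on $p$. Common variants correspond to $c\asymp n$. The lower bound in (ii) holds even when the errors $\varepsilon_i$ are independent and centred, so it is not caused by confounding.

Two properties of meiosis are used throughout. The first says that segregation variance is a norm of the partial sums of the effects.

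**Lemma 1.** *Under Assumption 1, for all $v\in\mathbb R^{p_0}$,*
$$
v^\top Rv\asymp v_{\le p_0}^2+r\sum_{t<p_0}v_{\le t}^2 .
$$
*In particular, $R$ is invertible and $J\preceq CR$.*

**Lemma 2.** *Under Assumptions 1 and 2, $\mathrm E|g_i|^k\le C_k$ for every $k\ge2$. Every linear form $f$ in $(s_{iu})_u$ satisfies*
$$
\mathrm E(y_i^2f^2\mid e)\le C(1+e_i^2)\,\mathrm Ef^2 .
$$

## 3. Estimation with two children per family

### 3.1 An exact similarity weight

Consider one strand, with inheritance vectors $s,s'$, and put $\delta=s-s'$. We seek a weight $W(s,s')$ such that
$$
\mathrm EW=0,\qquad \mathrm E\,W\delta=0,\qquad \mathrm E\,W\delta\delta^\top=Q. \tag{3.1}
$$
For $Q=R$, the decorrelated similarity $-\frac12s^\top R^{-1}s'$ solves (3.1), but its variance is $p_0/4$. The key observation is that the number of crossovers carries the information that makes this variance large.

Let $\Pi_{jk}$ be the probability that at most one gap of $\mathcal C$ separates variants $j$ and $k$. Define
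$$
\phi(s)=-\mathrm E\Big(\sum_{t\in\mathcal C}s_ts_{t+1}\ \Big|\ s\Big),
$$
$$
W^R=\tfrac12\{\phi(s)+\phi(s')\}-\tfrac12s^\top R^{-1}\Pi R^{-1}s',\qquad
W^J=-\tfrac12s^\top R^{-1}JR^{-1}s' .
$$

**Lemma 3.** *Under Assumption 1, $W^Q$ satisfies (3.1). Moreover $\mathrm E|W^Q|^k\le C_k$ for every $k\ge1$, uniformly in $p$.*

Let $W_i$ be the sum of these weights over the $2\ell$ strands of family $i$. Fix a centring constant $\nu\in[0,C]$ and set
$$
\xi_i=\{(y_i-y_i')^2-\nu\}W_i,\qquad
\hat\theta_{\rm sib}=\frac1n\sum_i\xi_i,\qquad
\hat\sigma^2=\frac1n\sum_i(\xi_i-\hat\theta_{\rm sib})^2 .
$$
The estimator uses only phenotypes and inheritance vectors. The causal variants need not be genotyped.

### 3.2 Statistical properties

**Theorem 2.** *Suppose that Assumptions 1 and 2 hold.*

*(i) $\mathrm E\hat\theta_{\rm sib}=\theta_Q$ and $\operatorname{Var}(\hat\theta_{\rm sib})\le C\ell/n$.*

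*(ii) Suppose also that the pairs $(e_i,e_i')$ are independent, that the errors have sixth moments at most 1, and that $\inf_x\operatorname{Var}\{(x+e_i-e_i')^2\}\ge v_0>0$ for all $i$. Then the standardized estimator is within Kolmogorov distance $Cv_0^{-3/2}n^{-1/2}$ of $N(0,1)$. The interval*
$$
\hat\theta_{\rm sib}\pm z_{1-\alpha/2}\,\hat\sigma/\sqrt n
$$
*has asymptotic coverage at least $1-\alpha$, uniformly in $p$, $\ell$, the effects and the haplotypes.*

The condition involving $v_0$ excludes error differences that are nearly supported on two points.

For the population target, the uniform bounds of Assumption 2 can be replaced by a moment bound. Let $K_i$ be the larger of $\operatorname{Var}(g_i)^{1/2}$ and $\max_{u,I}|\sum_{j\in I}a_{iu,j}|$, given the parental haplotypes.

**Corollary 1.** *Suppose that Assumption 1 holds and that families are i.i.d., with haplotypes drawn as in Section 1.2. Let the haplotypes and errors be independent of the inheritance vectors, and let $K_i$, $e_i$ and $e_i'$ have fourth moments at most 1. For $Q=J$, the estimator $2\hat\theta_{\rm sib}$ is unbiased for $\beta^\top\Sigma\beta$, with variance at most $C\ell/n$.*

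The bound does not depend on $p$, on the LD within chromosomes, or on how $\beta$ depends on that LD.

### 3.3 A closed form without interference

Take a continuous chromosome of length $\lambda$ Morgans, with Poisson crossovers and causal variants at any positions. Then $R(t,t')=e^{-2|t-t'|}$. Let $L$ be the total length that the siblings share on the strand. Let $U$ be the number of maximal segments that they do not share.

**Corollary 2.** *In this model,*
$$
W=U-2L-\tfrac12 \tag{3.2}
$$
*satisfies (3.1) for $Q=R$ at all positions. Its variance is $\lambda+\frac14$, and every other such weight has larger variance.*

Apart from end corrections, classical sibling regression keeps only the term in $L$. The proof shows that it then estimates the quadratic form with kernel $(1+2\tau)e^{-2\tau}$, where $\tau$ is map distance, in place of $e^{-2\tau}$. For two nearby variants with opposite effects, it recovers only a fraction of about $\tau$ of the segregation variance. Counting unshared segments removes this bias for every additive architecture. The weight (3.2) needs no parental data beyond the siblings' identity-by-descent segments.

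## 4. Estimation with one child per family

### 4.1 A weighted leave-one-out similarity

With one child, information must be shared across families. Let $D_{iu}$ be the $p\times p_0$ matrix that places $\operatorname{diag}(d_{iu})$ on the chromosome of $u$. The matrices
$$
\Sigma_i=\operatorname{Cov}(z_i)=\sum_uD_{iu}RD_{iu}^\top,\qquad \Sigma_\bullet=\sum_i\Sigma_i
$$
are known. For a positive definite matrix $\Gamma$, put
$$
\tilde z_i=\Gamma(\Gamma+\Sigma_i)^{-1}z_i,\qquad
\tilde\Sigma_i=\Gamma(\Gamma+\Sigma_i)^{-1}\Sigma_i,\qquad
M_{-i}=\sum_{k\ne i}\tilde\Sigma_k .
$$
This caps the contribution of each family at $\Gamma$. Call $\Gamma$ *admissible* if $\sum_i\tilde\Sigma_i\succeq2\Gamma$.

Let $z_i^Q=\sum_uD_{iu}QR^{-1}s_{iu}$, so that $z_i^R=z_i$. The estimator is
$$
\hat\theta_{\rm loo}=\frac1n\sum_{i\ne k}S_{ik}\,y_iy_k,\qquad S_{ik}=(z_i^Q)^\top M_{-i}^{-1}\tilde z_k . \tag{4.1}
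$$
As in SMILE, $S$ is a weighted Gram matrix. Here its weights are determined by the parents and the law of meiosis.

### 4.2 Choice of the weight matrix

Set
$$
w=\max\big\{1,\ \min(p_0,\sqrt{c/24})\big\},\qquad T_{jk}=(1-1/w)^{|j-k|}.
$$
Let $\kappa$ be the largest number such that $R\succeq\kappa\,T\circ R$, and define
$$
\Gamma=\frac\kappa6\,T\circ\Sigma_\bullet . \tag{4.2}
$$

**Lemma 4.** *Suppose that Assumption 1 holds and that each variant is heterozygous in at least $c\ge6$ parents. Then (4.2) is admissible, and*
$$
\operatorname{tr}(\Sigma_\bullet\Gamma^{-1})\lesssim p+\frac{p^2}{\ell\sqrt c}.
$$

**Theorem 3.** *Suppose that Assumptions 1 and 2 hold.*

*(i) For every admissible $\Gamma$, the estimator (4.1) is unbiased for $\theta_Q$, and*
$$
\operatorname{Var}(\hat\theta_{\rm loo})\lesssim \frac1n+\frac{\operatorname{tr}(\Sigma_\bullet\Gamma^{-1})}{n^2}.
$$

*(ii) With two children per family, discard the variants that are heterozygous in no parent. Apply (4.1) to the $2n$ children with $\tilde z_i=z_i$ and $\tilde\Sigma_i=\Sigma_i$. The result is unbiased, with variance at most $C(n^{-1}+pn^{-2})$.*

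The exponent $4/5$ has the following interpretation. On a window of about $\sqrt c$ variants, no family can have large leverage. Such a window is separated from its neighbours only when a crossover falls near it, which has probability of order $r\sqrt c$. The usual variance $p/n^2$ is therefore inflated by the factor $1/(r\sqrt c)$. The lower bound uses Hadamard patterns on windows of this same length to show that the loss is unavoidable.

## 5. Practical implementation

All matrices in (4.1) are block diagonal over chromosomes, and the estimator is computable in polynomial time. The trace in Theorem 3 can be evaluated before any phenotype is measured. It may be much smaller than the worst-case bound of Lemma 4.

The sibling estimator with (3.2) needs one pass over the shared segments. For 22 autosomes of total length 35 Morgans, $\operatorname{Var}(W_i)=81$, of which 46 comes from the classical sharing term. At low heritability, the correction thus raises the standard error by a factor of about 1.33. As with classical sibling regression, precise estimates need very large samples.

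## 6. Discussion

Mendelian segregation can replace both the random-effects assumption and knowledge of the LD matrix. A second child per family removes the dependence on the number of variants altogether.

The results have limits. They concern families, and they do not validate an estimator for unrelated individuals. The trait is additive, and the errors must be independent of segregation. This excludes indirect genetic effects between siblings and untyped causal variants in the trio design. We treat the law of meiosis as known and the inheritance vectors as observed.

For trios we have not proved a central limit theorem, and the lower bound does not cover bounded allele counts. The paper contains no simulations or data analysis.

---

# Supplementary Material

## A. Proofs of the main theorems

### A.1 Proof of Theorem 1

The upper bound in (i) follows from Theorems 2(i) and 3(ii).

For (ii), use Theorem 3(i) and Lemma 4. The term $\sqrt p/n$ is at most $n^{-1/2}$ if $p\le n$. If $p>n$, it is at most $p/(n\ell^{1/2}c^{1/4})$, because $\ell\sqrt c\le n$. The zero estimator has bounded error by Lemma 1.

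For the lower bounds, it suffices to satisfy Assumption 2 with a constant in place of 1, and then rescale $y$. All fathers are taken homozygous for the allele $+1$. Throughout, $\epsilon$ is a small constant depending only on $B$ and $\eta$.

**The parametric term.** Make every mother heterozygous everywhere, and take standard normal errors $e$. Let $\beta$ have one nonzero entry, equal to $1$ or to $1+\epsilon n^{-1/2}$. The Kullback–Leibler divergence is at most $\epsilon^2$, and the targets differ by at least $2\epsilon n^{-1/2}$. Le Cam's two-point method gives the bound $n^{-1/2}$ in both designs.

**Two children.** We may assume $p\ge n$. Put $k=\min(n,p_0)$ and $\rho=\epsilon\sqrt{\ell/k}$, so that $\rho\le n^{-1/6}$.

Give each of the first $k$ mothers one heterozygous variant per chromosome, heterozygous in no other parent. Draw these $k\ell$ effects i.i.d. from $N(0,\rho/\ell)$, and set the others to zero. Take independent centred normal errors $e$, with variance $1-\rho$ in these families and 1 elsewhere. With probability tending to one, the bounds of Assumption 2 hold up to a constant and
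$$
\theta_Q=\|\beta\|^2/n\ge\rho k/(2n).
$$

Given the inheritance vectors, the pairs $(y_i,y_i')$ are independent and Gaussian with unit variances. For $i\le k$, their correlation is $\rho$ times an average of $\ell$ independent signs. The divergence from the model with $\beta=0$ and standard normal errors is therefore at most $k\rho^2/\ell=\epsilon^2$. By (C4), $\mathcal R_2\gtrsim\sqrt{k\ell}/n$. This proves (i).

**One child.** Let $q$ be the power of two with $\sqrt c/2<q\le\sqrt c$. Then $\ell q\le n^{5/6}$. We may assume $p\ge\sqrt{n\ell q}$, since otherwise the parametric term dominates.

Let $k$ be the largest multiple of $q$ not exceeding $\min(n,p/4)$. Set
$$
m=\min\{n,\lfloor p/(4k)\rfloor\},\qquad \alpha^2=\epsilon\min\Big\{1,\frac{p}{k\sqrt{\ell q}}\Big\}.
$$
Then $k\asymp\min(n,p)\ge\sqrt{n\ell q}$. Treating the cases $m=n$ and $m\ge p/(8k)$ separately gives
$$
mrq\lesssim n^{-1/12},\qquad \frac{\alpha^4krq}{m}\lesssim\epsilon^2,\qquad \frac\alpha m\lesssim\sqrt\epsilon\,n^{-\eta/8}. \tag{A.1}
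$$
We also have
$$
r\alpha^2\Big(q^2+\frac kq\Big)\le \frac{q\sqrt{\ell q}}{k}+\frac{\sqrt\ell}{q^{3/2}}\lesssim1. \tag{A.2}
$$

*Step 1: the haplotypes.* A *window* is a run of $2q$ consecutive variants on one chromosome. The genome contains at least $p/(4q)$ disjoint windows. Split families $1,\dots,k$ into groups of size $q$, and give each group $m$ windows of its own.

Write $d_j$ and $s_j$ for the maternal vectors of family $j$, concatenated over chromosomes. Let $H$ be a Hadamard matrix of order $q$. On each assigned window $b$, specify the haplotypes as follows.

- The mothers of its group have as $d_j$ the rows of $H\otimes(1,-1)$.
- The mothers among $1,\dots,c$ outside that group have $d_j\equiv1$. Call them *background* mothers for $b$.
- All other mothers are homozygous for $+1$.

Outside the assigned windows, every mother is heterozygous and the effects vanish. Each variant is then heterozygous in at least $c$ parents.

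For $i$ in the group of $b$, let $\beta^{ib}$ equal $d_i/(2q)$ on $b$ and zero elsewhere. These vectors are orthogonal, with squared norm $1/(2q)$. For every $j$ they satisfy $d_j^\top\beta^{ib}=\mathbf 1\{j=i\}$ and $\mu_j^\top\beta^{ib}=0$. In particular $e=\varepsilon$ below.

Let $s_{j,b}$ be the value of $s_j$ at the first variant of $b$. For $f\in\mathbb R^{km}$ and $\beta=\sum f_{ib}\beta^{ib}$, we have
$$
g_j=\sum_bf_{jb}s_{j,b}+(Vf)_j,\qquad (Vf)_j=\sum_b\sum_{t\in b}d_{jt}\beta_t(s_{jt}-s_{j,b}). \tag{A.3}
$$
The first sum is empty for $j>k$. The $n\times km$ matrix $V$ has independent rows, and it records the effect of crossovers inside windows.

*Step 2: bounds on $V$.* As a linear form in $s_j$, $(Vf)_j$ has coefficients that sum to zero on each window. Lemma 1 gives
$$
\mathrm E(Vf)_j^2\lesssim r\sum_b\sum_{t\in b}P_{jt}^2,\qquad P_{jt}=\sum_{t'\in b,\ t'>t}d_{jt'}\beta_{t'} .
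$$
Write $f_b=(f_{ib})_i$. Bessel's inequality for the group, and cancellation within pairs for a background mother $j'$, give
$$
\sum_{j\in\text{group of }b}\ \sum_{t\in b}P_{jt}^2\le2q\|f_b\|^2,\qquad
\sum_{t\in b}P_{j't}^2\le\frac{\|f_b\|^2}{2q}. \tag{A.4}
$$
There are at most $c\le4q^2$ background mothers. Hence
$$
\mathrm E\|Vf\|^2\lesssim rq\|f\|^2 . \tag{A.5}
$$

Let $N_j$ count all maternal chiasma gaps of family $j$, and let $N_j^*$ count those inside the windows of its own group. A window of its own group contributes at most 4 to $\|V_{j\cdot}\|^2$, by Bessel's inequality. It contributes nothing if it has no chiasma.

On a window for which $j$ is a background mother, the entries are $(2q)^{-1}\sum_hH_{ih}(s_{j,2h-1}-s_{j,2h})$. Their squares sum to at most $1/q$ times the number of chiasma gaps in the window. Thus
$$
\|V_{j\cdot}\|^2\le4N_j^*+N_j/q .
$$

By Assumption 1, $\mathrm P(N_j^*\ge25)\le(2Bmrq)^{25}$ and $\mathrm P(N_j\ge q)\le(B\ell)^q/q!$. Both are $O(n^{-2})$. With probability tending to one, all rows therefore have squared norm at most 100.

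Apply (C3) to the matrices $V_{j\cdot}^\top V_{j\cdot}\mathbf 1\{\|V_{j\cdot}\|^2\le100\}$. Their dimension is at most $n^2$, and their expected sum has norm $O(n^{-1/12})$ by (A.5). We obtain
$$
\mathrm P(\|V\|^2\le3600)\to1. \tag{A.6}
$$

Let $v_{ib}$ be column $(i,b)$ of $V$ multiplied by $s_{i,b}$. Let $G$ be the Gram matrix of these vectors, so that $\|G\|=\|V\|^2$. Put $\bar v_i=m^{-1}\sum_bv_{ib}$.

Given $s_i$, the coordinates $j\ne i$ of $\bar v_i$ are those of $Vf$ for a fixed $f$ with $\|f\|^2=1/m$. Coordinate $i$ is at most $2N_i^*/m$ in absolute value, and $\mathrm E(N_i^*)^2\lesssim mrq$. With (A.5), this gives
$$
\mathrm E\Big(\sum_i\|\bar v_i\|^2+\frac{\operatorname{tr}G}{m^2}\Big)\lesssim\frac{krq}m. \tag{A.7}
$$

*Step 3: the hypotheses.* For $i\le k$, independently draw a uniform sign $\sigma_i$ and a uniform window $b_i$ of its group. Let $\zeta,\zeta'$ be independent $N(0,I_n)$ vectors. Under the alternative,
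$$
\beta=\alpha\sum_{i\le k}\sigma_i\beta^{ib_i},\qquad \varepsilon=\zeta+\zeta' .
$$
Then $\theta_J=\alpha^2k/n$, and $\theta_R\gtrsim\theta_J$ by Lemma 1.

Under the null, $\beta=0$ and $\varepsilon=\alpha\tau+\zeta+\zeta'$. Here $\tau$ has independent uniform signs in its first $k$ coordinates and zeros elsewhere.

We check Assumption 2 under the alternative. By (A.2)–(A.4),
$$
\operatorname{Var}(g_j)\lesssim\alpha^2+r\alpha^2(q^2+k/q)\lesssim1 .
$$
The sum of $d_j\circ\beta$ over any collection of complete windows is at most $\alpha$ in absolute value. Its sum over an initial part of a window $b$ has the form
$$
\alpha\sum_i\sigma_i\mathbf 1\{b_i=b\}\pi_i,
$$
where $\sum_i\pi_i^2\le1$ by Bessel's inequality. By (C2), this exceeds 1 in absolute value with probability at most $2(\mathrm e\alpha/m)^{1/\alpha}$. For small $\epsilon$, that probability is at most $2n^{-4}$, by (A.1). There are at most $2n^3$ such sums. With probability tending to one, all interval sums are therefore at most 4 in absolute value.

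*Step 4: the likelihood ratio.* Under the alternative, put $\tau_i=\sigma_is_{i,b_i}$ for $i\le k$. Given the inheritance vectors $s$, these signs are uniform and independent of $(b_i)$. By (A.3),
$$
y=\omega+\vartheta+\zeta,\qquad \omega=\alpha\tau+\zeta',\qquad \vartheta=\alpha\sum_i\tau_iv_{ib_i}.
$$
Under the null the same formula holds with $\vartheta=0$.

Reveal $\omega$, which can only increase the total variation distance. The law of $(s,\omega)$ is the same under both hypotheses. The chi-square divergence given $s$ is therefore
$$
1+\chi^2(s)=\mathrm E\exp(\alpha^2\tau^\top A\tau'),\qquad A_{il}=G_{(i,b_i),(l,b_l')} .
$$
Here $(b,\tau)$ and $(b',\tau')$ are independent copies given $\omega$. The pairs $(\tau_i,\tau_i')$ are independent with uniform marginals, and
$$
\varrho:=\mathrm E\tau_i\tau_i'=\mathrm E\tanh^2(\alpha\omega_i)\le2\alpha^2 .
$$

Work on the event (A.6), where $\|A\|\le\|G\|\le3600$. We first show that, for small $\epsilon$,
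$$
\mathrm E\{\exp(\alpha^2\tau^\top A\tau')\mid b,b'\}\le\exp\big(\alpha^2\varrho\operatorname{tr}A+C\alpha^4\|A\|_F^2\big). \tag{A.8}
$$
We use the decoupling argument of Rudelson and Vershynin (2013). Separate the centred diagonal part from the off-diagonal part by Cauchy–Schwarz. Hoeffding's lemma handles the diagonal part.

The off-diagonal part is four times the average, over a uniform subset $I$, of $\sum_{i\in I,l\notin I}A_{il}\tau_i\tau'_l$. For fixed $I$ these signs are independent. Comparing them with Gaussian variables bounds the moment generating function of this sum at $x$ by
$$
\det(\mathrm{Id}-x^2A_I^\top A_I)^{-1/2}\le\exp(x^2\|A\|_F^2),
$$
where $A_I$ is the corresponding submatrix and $x^2\|A\|^2\le1/2$. Jensen's inequality gives (A.8).

Next average over $b,b'$, separating the two terms of (A.8) by Cauchy–Schwarz. The $A_{ii}$ are independent with means $\|\bar v_i\|^2$, and $\sum_i\mathrm EA_{ii}^2\le m^{-2}\|G\|_F^2$. The inequality $\mathrm e^x\le1+x+x^2$ for $|x|\le1$ gives
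$$
\log\mathrm E\exp(2\alpha^2\varrho\operatorname{tr}A)\lesssim\alpha^4\Big(\sum_i\|\bar v_i\|^2+m^{-2}\|G\|_F^2\Big).
$$

For small $\epsilon$, the matrix $2C\alpha^4\,G\circ G$ has row and column sums at most $1/2$. Use $\mathrm E\mathrm e^X\le\mathrm e^{2\mathrm EX}$ for $X\in[0,1]$, first for the independent $b_l'$ and then for the independent $b_i$. This gives
$$
\log\mathrm E\exp(2C\alpha^4\|A\|_F^2)\le8C\alpha^4m^{-2}\|G\|_F^2 .
$$
Since $\|G\|_F^2\le3600\operatorname{tr}G$, we conclude that on (A.6),
$$
\log\{1+\chi^2(s)\}\lesssim\alpha^4\Big(\sum_i\|\bar v_i\|^2+m^{-2}\operatorname{tr}G\Big).
$$

The right side has mean $O(\epsilon^2)$, by (A.7) and (A.1). By Markov's inequality, the total variation distance is below $1/2$ for small $\epsilon$ and large $n$. Now (C4) yields
$$
\mathcal R_1\gtrsim\frac{\alpha^2k}{n}\asymp\min\Big\{1,\frac{p}{n\sqrt{\ell q}}\Big\}. \qquad\blacksquare
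$$

### A.2 Proof of Theorem 2 and Corollary 1

Write $y_i-y_i'=\sum_ua_{iu}^\top\delta_{iu}+e_i-e_i'$. The strands are independent of each other and of $e$. Expanding the square and using (3.1) gives
$$
\mathrm E(\xi_i\mid e)=\sum_ua_{iu}^\top Qa_{iu}=:\theta_i .
$$
The $\xi_i$ are independent given $e$, and $\theta_i$ does not depend on $e$. They are therefore uncorrelated.

Lemma 3 and (C1) give $\mathrm E|W_i|^k\le C_k\ell^{k/2}$. Hölder's inequality, Lemma 2 and the independence of $e$ from $W_i$ then give $\mathrm E\xi_i^2\lesssim\ell$. This proves (i).

Under the conditions of (ii), the $\xi_i$ are independent, and the same argument gives $\mathrm E|\xi_i|^3\lesssim\ell^{3/2}$. On one strand, $\mathrm EW\delta_1^2=1$ and $\delta_1^2\le4$, so $\mathrm EW^2\ge1/16$. Conditioning on the inheritance vectors,
$$
\operatorname{Var}(\xi_i)\ge v_0\,\mathrm EW_i^2\ge v_0\ell/8 .
$$
The Berry–Esseen theorem gives the normal approximation.

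The variables $\xi_i^2/\ell$ have bounded moments of order $3/2$. The law of large numbers therefore gives, uniformly,
$$
\hat\sigma^2=\frac1n\sum_i\operatorname{Var}(\xi_i)+\frac1n\sum_i(\theta_i-\theta_Q)^2+o_p(\ell).
$$
The second term is nonnegative, so the coverage statement follows.

For Corollary 1, condition on the haplotypes and rescale. This gives
$$
\mathrm E\xi_i^2\lesssim\ell\,\mathrm E\{1+K_i^4+(e_i-e_i')^4\}\lesssim\ell .
$$
The $\xi_i$ are i.i.d. with mean $\mathrm E\theta_J=\beta^\top\Sigma\beta/2$. ∎

### A.3 Proof of Corollary 2

Let $X,X'$ be the two crossover counts, and put $I(t)=s(t)s'(t)$. Let $\mathsf m$ be Lebesgue measure on $[0,\lambda]$ plus an atom of mass $1/4$ at each end. Counting the endpoints of unshared segments gives
$$
2U=X+X'+1-\tfrac12\{I(0)+I(\lambda)\}.
$$
Also $\int_0^\lambda I\,dt=2L-\lambda$. Hence
$$
W=\tfrac12(X+X'-2\lambda)-\int I\,d\mathsf m .
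$$

For $\tau=|t-t'|$, direct calculation gives
$$
\mathrm E\{(X-\lambda)s(t)s(t')\}=-2\tau e^{-2\tau},\qquad
2\int R(t,x)R(x,t')\,\mathsf m(dx)=(1+2\tau)e^{-2\tau}.
$$
These are the contributions of the two terms of $W$ to $\mathrm E\,W\delta(t)\delta(t')$, and they add to $R(t,t')$. Both terms have mean zero and are even in $(s,s')$, so (3.1) holds.

The two terms are uncorrelated, as is seen by reversing the sign of $s$ alone. The first has variance $\lambda/2$. Since $\int e^{-4|t-x|}\mathsf m(dx)=1/2$ for every $t$, the second has variance $\lambda/2+1/4$.

Finally, $I=1-\delta^2/2$, and $X+X'$ is the $L^2$ limit of $\frac14\sum_j\{\delta(t_{j+1})-\delta(t_j)\}^2$ over fine grids. So $W$ lies in the closed span of 1 and the products $\delta(t)\delta(t')$. Any other solution of (3.1) differs from $W$ by a variable orthogonal to this span, and so has larger variance. ∎

### A.4 Proof of Theorem 3

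(i) Put $M=\sum_i\tilde\Sigma_i$. Simultaneous diagonalization of $\Sigma_i$ and $\Gamma$, together with admissibility, gives
$$
\operatorname{Cov}(\tilde z_i)\preceq\tilde\Sigma_i\preceq\Gamma\preceq M_{-i}.
$$
Let $\Sigma_i^Q=\sum_uD_{iu}QD_{iu}^\top$. Since $0\preceq Q\preceq CR$, both $\Sigma_i^Q$ and $\operatorname{Cov}(z_i^Q)$ are at most $C\Sigma_i$.

Condition on $e$. Then $y_iz_i^Q$ has mean $v_i=\Sigma_i^Q\beta$, and $y_k\tilde z_k$ has mean $\tilde\Sigma_k\beta$. Call the centred vectors $P_i$ and $F_k$. Put $\gamma_i=M_{-i}^{-1}v_i$ and $\gamma=\sum_i\gamma_i$. Then
$$
n(\hat\theta_{\rm loo}-\theta_Q)=\sum_iP_i^\top\beta+\sum_{i\ne k}P_i^\top M_{-i}^{-1}F_k+\sum_kF_k^\top(\gamma-\gamma_k).
$$
Each sum has mean zero, which proves unbiasedness. By Lemma 2,
$$
\operatorname{Cov}(P_i\mid e)\preceq C(1+e_i^2)\Sigma_i,\qquad
\operatorname{Cov}(F_k\mid e)\preceq C(1+e_k^2)\tilde\Sigma_k .
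$$
Note also that $\mathrm E(1+e_i^2)(1+e_k^2)\le4$. Write $\Lambda=\operatorname{tr}(\Sigma_\bullet\Gamma^{-1})$.

The first sum has second moment at most $C\sum_i\beta^\top\Sigma_i\beta\le Cn$.

In the second sum, the term $(i,k)$ is uncorrelated with every other term except $(k,i)$. Its second moment is therefore at most
$$
C\sum_{i\ne k}\operatorname{tr}(\Sigma_iM_{-i}^{-1}\tilde\Sigma_kM_{-i}^{-1})
=C\sum_i\operatorname{tr}(\Sigma_iM_{-i}^{-1})\le C\Lambda .
$$

The third sum has second moment at most $C(\|\gamma\|_M^2+\sum_k\|\gamma_k\|_{\tilde\Sigma_k}^2)$. Since $\Sigma_i^Q\preceq C\Sigma_i$, we can write $v_i=\Sigma_ib_i$ with $\|b_i\|_{\Sigma_i}\le C$. Put $\tilde b_i=b_i+\Gamma^{-1}\Sigma_ib_i$. Then $v_i=\tilde\Sigma_i\tilde b_i$, and
$$
\|\tilde b_i\|^2_{\tilde\Sigma_i}=b_i^\top(\Sigma_i+\Sigma_i\Gamma^{-1}\Sigma_i)b_i\lesssim1+\operatorname{tr}(\Sigma_i\Gamma^{-1}).
$$
Next,
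$$
\|\gamma_i\|^2_{\tilde\Sigma_i}\le\gamma_i^\top M_{-i}\gamma_i=\gamma_i^\top\tilde\Sigma_i\tilde b_i,
$$
so $\|\gamma_i\|_{\tilde\Sigma_i}\le\|\tilde b_i\|_{\tilde\Sigma_i}$. Moreover $M\gamma_i=\tilde\Sigma_i(\tilde b_i+\gamma_i)$. By Cauchy–Schwarz,
$$
\|\gamma\|_M^2=\sum_i\gamma^\top\tilde\Sigma_i(\tilde b_i+\gamma_i)\le2\|\gamma\|_M\Big(\sum_i\|\tilde b_i\|^2_{\tilde\Sigma_i}\Big)^{1/2}.
$$
The third sum thus has second moment at most $C(n+\Lambda)$.

(ii) Siblings have the same $\Sigma_i$. Hence $M_{-i}\succeq M/2\succeq\Sigma_i$, and $M$ is invertible on the retained variants. The argument above applies with $\tilde b_i=b_i$ and $\sum_i\operatorname{tr}(\Sigma_iM_{-i}^{-1})\le2p$. ∎

## B. Proofs of the lemmas

Let $N=|\mathcal C|$, and let $\mathcal T$ be a set of at most two gaps. By Assumption 1, the $j$th factorial moment of $|\mathcal C\setminus\mathcal T|$ on the event $\mathcal T\subset\mathcal C$ is at most $B^j(Br)^{|\mathcal T|}$. Therefore
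$$
\mathrm E\big[(N+1)^k\mathbf 1\{\mathcal T\subset\mathcal C\}\big]\le C_kr^{|\mathcal T|}. \tag{B.1}
$$

### B.1 Proof of Lemma 1

Let $Z(v)$ be the sum over segments $I$ of $(\sum_{j\in I}v_j)^2$. Then $v^\top Rv=\mathrm EZ(v)$. Put $Y(v)=v_{\le p_0}^2+\sum_{t\in\mathcal C}v_{\le t}^2$.

Each segment sum is a difference of consecutive partial sums in $Y$. Each of these partial sums is a sum of at most $N+1$ segment sums. Thus, for any set of cuts,
$$
(N+1)^{-2}Y(v)\le Z(v)\le4Y(v). \tag{B.2}
$$
The upper bound follows by taking expectations.

By (B.1) and Assumption 1, both $\mathrm E(N+1)$ and $\mathrm E(N+1\mid t\in\mathcal C)$ are bounded. Jensen's inequality bounds the corresponding expectations of $(N+1)^{-2}$ from below. This gives the lower bound. ∎

### B.2 Proof of Lemma 2

By (B.1), (B.2) and Lemma 1,
$$
\mathrm E\{(N+1)^kZ(v)\}\le C_k\,v^\top Rv .
$$
On one strand, let $g_u=a^\top s$ and $f_u=v^\top s$. Assumption 2 gives $|g_u|\le N+1$. Since $\mathrm E(f_u^2\mid\mathcal C)=Z(v)$, we obtain
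$$
\mathrm E\,g_u^2f_u^2\le C\,\mathrm Ef_u^2,\qquad \mathrm E|g_u|^k\le C_k\,\mathrm Eg_u^2 .
$$
The second bound and (C1) give the moments of $g_i$. By independence of the strands,
$$
\mathrm E\,g_i^2f^2\le\sum_u\mathrm E\,g_u^2f_u^2+3\,\mathrm Eg_i^2\,\mathrm Ef^2\le C\,\mathrm Ef^2 .
$$
Finally, $y_i^2\le2g_i^2+2e_i^2$. ∎

### B.3 Proof of Lemma 3

Put $\phi_0=-\sum_{t\in\mathcal C}s_ts_{t+1}$, which has mean zero. Given $\mathcal C$, the product $s_ts_{t+1}$ for $t\in\mathcal C$ is the product of the signs of two adjacent segments. So $\mathrm E(s_ts_{t+1}s_js_k\mid\mathcal C)$ equals 1 if $t$ is the only cut between $j$ and $k$, and equals 0 otherwise. Since $R_{jk}$ is the probability of no cut between $j$ and $k$,
$$
\mathrm E\{\phi(s)ss^\top\}=\mathrm E(\phi_0ss^\top)=R-\Pi .
$$
For any symmetric matrix $A$,
$$
\mathrm E\{-\tfrac12(s^\top As')\delta\delta^\top\}=RAR .
$$
These two identities give $\mathrm E\,W^Q\delta\delta^\top=Q$. Both weights are centred and even in $(s,s')$, so (3.1) holds.

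For the moments, change variables to $\psi_t=s_t-s_{t+1}$ for $t<p_0$, and $\psi_{p_0}=s_{p_0}$. Then $\|\psi\|_1\le2N+1$. In these variables, $R$ and $\Pi$ become
$$
\hat R=\mathrm E\psi\psi^\top,\qquad \hat\Pi=\mathrm E(1-\phi_0)\psi\psi^\top .
$$
Put $\pi_t=r$ for $t<p_0$ and $\pi_{p_0}=1$. Lemma 1 says that $\hat R\succeq C^{-1}\operatorname{diag}(\pi)$. For $t\ne t'$, (B.1) gives
$$
|\hat R_{tt'}|+|\hat\Pi_{tt'}|\lesssim\pi_t\pi_{t'} .
$$
The bound on $\hat\Pi$ also holds on the diagonal. Indeed, adjacent variants are separated by only one gap, so $\hat\Pi_{tt}=2-2\Pi_{t,t+1}=0$ for $t<p_0$. Also $\hat\Pi_{p_0p_0}=1$. This cancellation is what removes the dependence on $p$.

Suppose now that $\hat Rx=b$, with $|b_t|\le\pi_t$ for all $t$. Then
$$
\sum_t\pi_tx_t^2\lesssim x^\top b\le\sum_t\pi_t|x_t| .
$$
Since $\sum_t\pi_t\le2$, Cauchy–Schwarz gives $\sum_t\pi_t|x_t|\lesssim1$. Row $t$ of the equation then gives $\hat R_{tt}|x_t|\lesssim\pi_t$, and hence $|x_t|\lesssim1$.

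Applying this fact twice shows that $\hat R^{-1}\hat\Pi\hat R^{-1}$ has bounded entries. The same holds with $J$ in place of $\Pi$, because the transform of $J$ has the single nonzero entry 1 at $(p_0,p_0)$. The bilinear term of $W^Q$ is therefore at most $C(N+1)(N'+1)$ in absolute value. Also $\mathrm E|\phi|^k\le\mathrm EN^k$ by Jensen's inequality. Now use (B.1). ∎

### B.4 Proof of Lemma 4

Add an independent extra cut at each gap with probability $1/w$. The resulting inheritance vector has covariance $T\circ R$. Since $rw\le1$, (B.2) and Lemma 1 give
$$
v^\top(T\circ R)v\le4v_{\le p_0}^2+4(Br+1/w)\sum_{t<p_0}v_{\le t}^2\lesssim\frac{v^\top Rv}{rw}.
$$
Hence $\kappa\gtrsim rw$. Write $A_i=T\circ\Sigma_i$ and $A=T\circ\Sigma_\bullet$. Then $\Sigma_i\succeq\kappa A_i$.

The eigenvalues of the autoregressive matrix $T$ lie in $[1/(2w),2w]$. By the Schur product theorem, so do those of $T\circ R$. It follows that
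$$
A_i\preceq4w\,\mathrm{Id},\qquad A\succeq\frac c{2w}\,\mathrm{Id}.
$$
If $w>1$, then $w^2\le c/24$, and so $A_i\preceq A/3$. If $w=1$, these matrices are diagonal and count heterozygous parents. The same inequality then follows from $c\ge6$.

Thus $\Gamma\succeq(\kappa/2)A_i$. Since $\tilde\Sigma_i$ is the parallel sum $\Sigma_i:\Gamma$, (C5) gives
$$
\tilde\Sigma_i\succeq(\kappa A_i):(\tfrac\kappa2A_i)=\tfrac\kappa3A_i .
$$
Summing over $i$ proves admissibility.

Let $\Sigma^\#$ be the block-diagonal part of $\Sigma_\bullet$ for the partition given by the extra cuts alone. Then $A=\mathrm E\Sigma^\#$, and $\operatorname{tr}\{\Sigma_\bullet(\Sigma^\#)^{-1}\}=p$ for every partition. Operator convexity of the inverse gives $\operatorname{tr}(\Sigma_\bullet A^{-1})\le p$. Therefore
$$
\operatorname{tr}(\Sigma_\bullet\Gamma^{-1})\le\frac{6p}{\kappa}\lesssim\frac p{rw}\lesssim p+\frac{p^2}{\ell\sqrt c}. \qquad\blacksquare
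$$

## C. Preliminary results

**(C1) Rosenthal's inequality.** For independent centred variables $X_i$ and $k\ge2$,
$$
\mathrm E\Big|\sum X_i\Big|^k\le C_k\Big\{\sum\mathrm E|X_i|^k+\Big(\sum\mathrm EX_i^2\Big)^{k/2}\Big\}.
$$

**(C2) Bennett's inequality.** If in addition $|X_i|\le b$ and $\sum\mathrm EX_i^2\le v$, then
$$
\mathrm P\Big(\Big|\sum X_i\Big|\ge x\Big)\le2\Big(\frac{\mathrm ev}{bx}\Big)^{x/b}.
$$
For (C1) and (C2), see Boucheron et al. (2013).

**(C3) Matrix Chernoff bound** (Tropp, 2012). Let $X_i$ be independent positive semidefinite $d\times d$ matrices with $\|X_i\|\le b$ and $\|\sum\mathrm EX_i\|\le v$. For $x\ge\mathrm ev$,
$$
\mathrm P\Big(\Big\|\sum X_i\Big\|\ge x\Big)\le d\,(\mathrm ev/x)^{x/b}.
$$

**(C4) Two fuzzy hypotheses** (Tsybakov, 2009, Section 2.7.4). Suppose that a model in the class has $\theta=0$. Suppose that a prior gives probability at least $0.9$ to models in the class with $\theta\ge\rho$, and that its mixture is within total variation distance $1/2$ of the first model. Then the minimax root mean squared error is at least an absolute constant times $\rho$.

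**(C5) Parallel sums** (Anderson and Duffin, 1969). For positive semidefinite matrices, $A_1:A_2=A_1(A_1+A_2)^{+}A_2$ is symmetric in its arguments and nondecreasing in each. For $a,b>0$, $(aA):(bA)=\frac{ab}{a+b}A$.
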